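\documentclass[11pt]{amsart}
\usepackage[hmargin=32mm, vmargin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,xspace}
\usepackage[colorlinks]{hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{question}[prop]{Question}
\numberwithin{equation}{section}
\newcommand{\sepa}{\begin{center}\rule{.35\textwidth}{.6pt}\end{center}\smallskip}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\inv}{^{-1}}
\newcommand{\se}{\subseteq}
\newcommand{\bd}{\partial}
\newcommand{\cat}{{\upshape CAT(0)}\xspace}
\DeclareMathOperator{\Isom}{Is}
\DeclareMathOperator{\soc}{soc}

\begin{document}
\title{Indiscrete CAT(0) groups: socles and boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a closed cocompact group of isometries of a proper, geodesically complete \cat space, no open subgroup of which fixes a point at infinity. Caprace and Monod asked whether its socle is a product of simple groups, and whether the group determines the boundary of the space. Both answers are negative. We construct such a group, acting on a regular tree, without any simple subnormal subgroup, and we list all its closed subnormal subgroups. We then exhibit a simple one which is the full isometry group of a continuum of spaces whose boundaries admit no equivariant bijection. A third question of the same authors, on full limit sets, is also settled.
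\end{abstract}
\maketitle

\section{Introduction}

A semi-simple algebraic group over a local field is assembled from finitely many simple groups, and the boundary of its symmetric space or building can be read off its parabolic subgroups. Simplicity is also encountered in many non-linear groups of isometries, provided that they are far enough from being discrete:

\begin{itemize}
\item[---] Groups of automorphisms of trees have large simple subgroups under an independence condition (J.~Tits~\cite{Tits}), or under transitivity conditions (Burger--Mozes~\cite{BM}). A single non-trivial element fixing a half-tree is already enough, for a closed group acting minimally without fixed end (M\"oller--Vonk~\cite{MV}).
\item[---] The type-preserving automorphism group of a thick semi-regular right-angled building of irreducible non-spherical type is simple~\cite{Caprace}.
\end{itemize}

P.-E.~Caprace and N.~Monod isolated a general condition of non-discreteness, to which we give a name for convenience. An \textbf{indiscrete \cat group} is a pair $(G,X)$, where $X$ is a proper geodesically complete \cat space without Euclidean factor and $G<\Isom(X)$ is a closed subgroup acting cocompactly, such that no open subgroup of $G$ fixes a point of $\bd X$. Recall that the \textbf{socle} $\soc(G)$ is the subgroup generated by the minimal non-trivial closed normal subgroups. It is proved in~\cite[\S\,6]{CMs} that, after passing to a finite index subgroup, the socle of such a group is a direct product of non-discrete \emph{characteristically} simple groups, one for each irreducible factor of $X$.

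In~\cite[Questions~7.4 and~7.5]{CMd}, these authors ask whether the analogy with algebraic groups can be completed.

\begin{itemize}
\item[(a)] \emph{Are the factors of the socle simple? Is the socle cocompact, or compactly generated? Is at least the Abelianisation of $G$ compact?}
\item[(b)] \emph{If $G$ acts properly and cocompactly on another proper \cat space $Y$, must $\bd X$ and $\bd Y$ be equivariantly isometric for the Tits metric, or equivariantly homeomorphic for the cone topology?}
\end{itemize}

We answer all parts of these two questions negatively. The groups in both counter-examples contain uniform lattices, so that the situation does not improve in the setting of \cat lattices.

\sepa

\noindent\textbf{A socle without simple pieces.}
Our first result shows that simplicity can fail altogether, already on a regular tree. Subnormal subgroups are understood with respect to finite chains of closed subgroups.

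\begin{thm}\label{thm:socle}
Let $q\geq 3$ and let $T$ be the regular tree of valency $2q$. There is a closed subgroup $G<\Isom(T)$, containing a vertex-transitive free lattice, such that $(G,T)$ is an indiscrete \cat group with the following properties.
\begin{enumerate}
\item[(i)] The socle $M$ of $G$ is the kernel of a continuous surjection $\chi\colon G\to\ZZ$. It is not compactly generated.
\item[(ii)] The closed subnormal subgroups of $M$ other than $1$ and $M$ form a strictly decreasing chain
$$\cdots\ >\ N_{-1}\ >\ N_0\ >\ N_1\ >\ \cdots$$
with trivial intersection and dense union, and $gN_ig\inv=N_{i+\chi(g)}$ for all $g\in G$.
\item[(iii)] The remaining closed subnormal subgroups of $G$ are the $\chi\inv(d\ZZ)$ with $d\geq 1$.
\end{enumerate}
In particular, no closed subnormal subgroup of $G$ is topologically simple.
\end{thm}

The shifted chain in~(ii) is the phenomenon that Reid--Wesolek~\cite{RW} call a chief factor of \emph{stacking type}. Their examples come from groups fixing an end of a tree. The point of Theorem~\ref{thm:socle} is that it can occur when no end is fixed, not even by an open subgroup. The group $G$ consists of the symmetries of a bi-infinite sequence of foldings of $T$.

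\sepa

\noindent\textbf{One simple group, many boundaries.}
For discrete groups, the failure of boundary rigidity is the subject of well known work of Croke--Kleiner~\cite{CK1,CK2}; the effect of changing edge lengths for a right-angled Coxeter group was studied by Y.~Qing~\cite{Qing}. Question~(b) expresses the hope that large compact subgroups would restore rigidity. We use these very subgroups to rule out equivariant bijections of any kind, with no regularity assumed.

\begin{thm}\label{thm:boundary}
There is a simple locally compact group $G$, containing a uniform lattice, and a family $(X_\lambda)_{\lambda>0}$ of two-dimensional piecewise Euclidean complexes such that:
\begin{enumerate}
\item[(i)] For every $\lambda$ we have $G=\Isom(X_\lambda)$, and $(G,X_\lambda)$ is an indiscrete \cat group.
\item[(ii)] Whenever $\lambda<\lambda'$, some compact subgroup of $G$ has uncountably many fixed points in $\bd X_\lambda$ and exactly one in $\bd X_{\lambda'}$.
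\end{enumerate}
In particular, the boundaries $\bd X_\lambda$ are pairwise non-isomorphic as $G$-sets.
\end{thm}

\sepa

\noindent\textbf{Full limit sets.}
Question~7.1 in~\cite{CMd} asks whether the Tits boundary is finite-dimensional as soon as the isometry group has full limit set. Here an elementary example suffices, and we record it for completeness.

\begin{prop}\label{prop:limit}
There is a proper geodesically complete \cat space with infinite-dimensional Tits boundary which admits a discrete group of isometries with full limit set.
\end{prop}

\sepa

\noindent\textbf{Scope.}
Questions~7.2 and~7.3 of~\cite{CMd} were answered in~\cite{MP} and~\cite{CMa} respectively; we know of no earlier answer to the three questions treated here. Our results are counter-examples that mark the limits of the structure theory. They do not reach the larger open problems of the subject, such as the Tits alternative for \cat groups. Moreover, the group in Theorem~\ref{thm:socle} is a proper closed subgroup of $\Isom(T)$. If one insists on the full isometry group, the socle still need not be cocompact (Remark~\ref{rem:full}), but we leave its simplicity open.

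\section{A tower of folded trees}\label{sec:tower}

\subsection{The trees}
Fix $q\geq 3$. Let $\mathfrak g$ be the graph with vertex set $\ZZ$ in which $j-1$ and $j$ are joined by $q$ edges, said to be of \textbf{level}~$j$. For $i\in\ZZ$, let $\mathfrak g_i$ be the quotient of $\mathfrak g$ in which, for each $j>i$, the $q$ edges of level $j$ are identified to a single edge. Let $T$ and $T_i$ be the universal covers of $\mathfrak g$ and $\mathfrak g_i$, each with a base vertex above $0$. The quotient maps lift to base-point preserving simplicial maps
$$\pi_i\colon T\longrightarrow T_i,\qquad p_i\colon T_i\longrightarrow T_{i-1},\qquad\text{with}\quad p_i\circ\pi_i=\pi_{i-1}.$$
In all these trees, a vertex $x$ has a \textbf{height} $h(x)\in\ZZ$ and an edge has a level; both are preserved by the above maps. The tree $T$ is $2q$-regular. The following facts are immediate from the construction.

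\begin{itemize}
\item[(T1)] At each vertex, $\pi_i$ is bijective on the incident edges of any level $j\leq i$, and sends all those of a level $j>i$ to the unique edge of that level. In particular, paths in $T_i$ can be lifted to $T$ from any pre-image of their origin.
\item[(T2)] At each vertex, $p_i$ is bijective on the incident edges of any level $j\neq i$, and identifies those of level $i$.
\item[(T3)] If $i\geq h(x)+r$, then $\pi_i$ maps the closed ball $B(x,r)$ isomorphically onto $B(\pi_ix,r)$.
\item[(T4)] The vertices of height $\leq i$ span a subtree $Y_i\se T_i$ with valencies $q$ and $2q$. One obtains $T_i$ from $Y_i$ by attaching one ascending ray to each vertex of height~$i$.
\end{itemize}

By~(T4), height-preserving automorphisms of $T_i$ are determined by their restriction to~$Y_i$.

\subsection{The group}
Let $G$ be the group of all automorphisms $g$ of $T$ for which there are an integer $\chi(g)$ with $h\circ g=h+\chi(g)$ and, for every $i$, an isomorphism $g_i\colon T_i\to T_{i+\chi(g)}$ satisfying
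$$\pi_{i+\chi(g)}\circ g=g_i\circ\pi_i .$$
Since the maps $\pi_i$ are onto on vertices and edges, the existence of $g_i$ means simply that $g$ sends the fibres of $\pi_i$ in the vertex set to those of $\pi_{i+\chi(g)}$. Thus $G$ is closed in $\Isom(T)$, and $\chi$ is a continuous homomorphism.

The deck transformations of $T\to\mathfrak g$ belong to $G$ and induce all deck transformations of $T_i\to\mathfrak g_i$. Choose a shift of $\mathfrak g$ raising heights by one. It induces isomorphisms $\mathfrak g_i\to\mathfrak g_{i+1}$, so that its lifts to $T$ also belong to $G$. Therefore $\chi$ is onto, and $G$ contains the fundamental group of a bouquet of $q$ circles acting simply transitively on the vertices of~$T$.

Set $M=\ker\chi$. This group acts on every $T_i$; let $N_i\lhd M$ be the kernel of that action. It is closed, and
\begin{equation}\label{eq:chain}
N_{i-1}\supseteq N_i,\qquad gN_ig\inv=N_{i+\chi(g)},\qquad \bigcap_i N_i=1,
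\end{equation}
the last equality by~(T3). Notice that $N_i$ is transitive on each fibre of $\pi_i$ in the vertex set. Indeed, if $\pi_ix=\pi_ix'$, then the deck transformation sending $x$ to $x'$ induces on $T_i$ a deck transformation with a fixed vertex, hence the identity.

Finally, let $M_i$ be the group of height-preserving automorphisms of $T_i$ that descend to automorphisms of $T_j$ for all $j<i$, and let
$$K_i=\{f\in M_i : p_i\circ f=p_i\}.$$

\subsection{Lifting automorphisms}
All subtrees below are non-empty, but they may be infinite.

\begin{lem}\label{lem:lift}
Let $f$ be a height-preserving automorphism of $T_{k-1}$, let $S\se T_k$ be a subtree and let $\varphi\colon S\to T_k$ be an injective simplicial map with $p_k\varphi=fp_k$ on $S$. Then $\varphi$ extends to an automorphism $\tilde f$ of $T_k$ with $p_k\tilde f=fp_k$.
\end{lem}

\begin{proof}
Let $x$ be a vertex of $S$; we extend $\varphi$ to all edges at $x$. On the edges of level $\neq k$, by~(T2) the relation $p_k\varphi=fp_k$ prescribes a bijection onto the corresponding edges at $\varphi(x)$. The edges of level $k$ at $x$, if there are any, have a single image under $p_k$; here we extend the given partial injection to an arbitrary bijection onto the edges of level $k$ at $\varphi(x)$. Doing so at all vertices of $S$ and iterating, we obtain a locally bijective simplicial map $T_k\to T_k$. Such a map is an automorphism.
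\end{proof}

\begin{lem}\label{lem:extend}
Let $B\se T$ be a subtree and let $f\in M_k$ fix $\pi_k(B)$ pointwise. Then some $g\in M$ induces $f$ on $T_k$ and fixes $B$ pointwise.
\end{lem}

\begin{proof}
Put $f_k=f$. Applying Lemma~\ref{lem:lift} repeatedly, with $\varphi$ the identity of $\pi_j(B)$, we find for all $j>k$ an automorphism $f_j$ of $T_j$ which lifts $f_{j-1}$ and fixes $\pi_j(B)$ pointwise. Choose a vertex $x\in B$. For $j\geq\max(k,h(x)+r)$, property~(T3) allows us to transport $f_j$ to an automorphism of $B(x,r)$, and the result does not depend on $j$. Letting $r\to\infty$ defines an automorphism $g$ of $T$ with $\pi_jg=f_j\pi_j$ for all $j\geq k$. It belongs to $M$ because $f\in M_k$. For $b\in B$ we have $\pi_j(gb)=\pi_j(b)$ for all large $j$, whence $gb=b$.
\end{proof}

Taking for $f$ the identity in Lemma~\ref{lem:lift}, we see that any permutation of the edges of level $k$ at a vertex of $T_k$ is induced by an element of $K_k$ fixing that vertex. In view of Lemma~\ref{lem:extend} and~(T1), we deduce:
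\begin{equation}\label{eq:local}
\parbox{.82\textwidth}{\emph{any permutation of the edges of level $k$ at a vertex $x$ of $T$ is induced by an element of $N_{k-1}$ fixing $x$.}}
\end{equation}
In particular $N_{k-1}\neq N_k$.

\begin{lem}\label{lem:generation}
Each $N_i$ is generated by its vertex stabilisers, and $\bigcup_iN_i$ is dense in~$M$.
\end{lem}

\begin{proof}
The group $N_i$ is transitive on the vertex fibres of $\pi_i$. Two distinct edges at a common vertex with the same image under $\pi_i$ have a common level $k>i$, and are thus in the same $N_i$-orbit by~\eqref{eq:local}. Hence the quotient graph $N_i\backslash T$ is the tree $T_i$. As there are no inversions, the first statement follows from~\cite[I.5.4]{Serre}.

Let $g\in M$ and let $B$ be a finite subtree. Choose $i$ smaller than all heights occurring in the convex hull of $B\cup gB$. Then $\pi_i$ maps this hull into one of the ascending rays of~(T4), on which the height is injective. Thus $\pi_i(gb)=\pi_i(b)$ for $b\in B$; in other words, $g_i$ fixes $\pi_i(B)$ pointwise. By Lemma~\ref{lem:extend}, some $g'\in M$ induces $g_i$ and fixes $B$ pointwise. Now $g(g')\inv$ lies in $N_i$ and agrees with $g$ on $B$.
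\end{proof}

\subsection{Stabilisers of ends}

\begin{prop}\label{prop:ends}
No open subgroup of $G$ fixes an end of $T$.
\end{prop}

\begin{proof}
Let $(x_n)_{n\geq 0}$ be a ray and $B$ a finite subtree containing $x_0$. It suffices to find an element of $M$ which fixes $B$ pointwise and moves some $x_n$.

\smallskip\noindent
\emph{We claim that for suitable $k$ and $n$, the geodesic of $T_k$ from $\pi_k(B)$ to $\pi_k(x_n)$ contains an edge of level $k$ disjoint from $\pi_k(B)$.}

\smallskip
If the sequence $h(x_n)$ is unbounded, in either direction, choose $n$ and $k$ so that both $k-1$ and $k$ lie strictly between the set $h(B)$ and $h(x_n)$. Any path from $\pi_k(B)$ to $\pi_k(x_n)$ then contains such an edge. If $h(x_n)$ is bounded, let $k$ be the largest level occurring infinitely often along the ray. By~(T1), the map $\pi_k$ is locally injective on a sub-ray. The image is therefore a ray of $T_k$ with infinitely many edges of level $k$, and it eventually moves away from the finite subtree $\pi_k(B)$. The claim follows.

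Let $e$ be the edge provided by the claim, $u$ its endpoint nearest to $\pi_k(B)$, and $S$ the convex hull of $\pi_k(B)\cup\{u\}$. Only one edge at $u$ belongs to $S$. Since $q\geq 3$, there is an edge $e'\neq e$ of level $k$ at $u$ which is not in $S$. By Lemma~\ref{lem:lift}, some $f\in K_k$ fixes $S$ pointwise and sends $e$ to $e'$. It moves $\pi_k(x_n)$, and we conclude by Lemma~\ref{lem:extend}.
\end{proof}

Thus $(G,T)$ is an indiscrete \cat group.

\section{Subnormal subgroups}\label{sec:subnormal}

\subsection{Preliminaries on minimal actions}
Consider a tree all of whose valencies are at least three. A group of automorphisms is \textbf{geometrically dense} if it preserves no proper subtree and fixes no end. We use three standard facts.

\begin{itemize}
\item[(D1)] A non-trivial normal subgroup of a geometrically dense group is geometrically dense~\cite[Lemme~4.4]{Tits}.
\item[(D2)] Every edge lies on the axis of a hyperbolic element of any given geometrically dense group. Hence every half-tree contains the attracting end of such an element.
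\item[(D3)] A geometrically dense group has trivial centraliser in the automorphism group of the tree. Indeed, by~(D2) the centraliser fixes a dense set of ends.
\end{itemize}

The deck groups act geometrically densely on $T$ and on each $Y_k$: every edge lies on a lift of a loop of length two, and two such loops at different levels give hyperbolic elements without a common end. Hence the actions of $M$ on $T$ and on $Y_k$ are geometrically dense too.

\subsection{Producing elliptic elements}
The groups $N_i$ are not compact, so a closed subgroup of $M$ cannot be recovered for free from its images in the quotients $M/N_i$. The next proposition supplies the missing control. It relies on the familiar observation that a closed normal subgroup absorbs whatever is contracted by one of its elements; compare~\cite{CRW}.

\begin{prop}\label{prop:elliptic}
Let $L$ be either $M$ or one of the $N_i$, and let $N\lhd L$ be a closed normal subgroup acting non-trivially on $T_k$. Let $x$ be a vertex of $T$. Then every $f\in K_k$ fixing $\pi_k(x)$ is induced by an element of $N$ fixing $x$.
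\end{prop}

\begin{proof}
If $L=N_i$, the hypothesis forces $k>i$. In all cases, therefore, $N_{k-1}$ is contained in $L$ and normalises $N$. The image of $N$ in $M_k$ is non-trivial and subnormal in the image of $M$; by~(D1), it is geometrically dense on $Y_k$.

Write $y=\pi_k(x)$. Call an element of $K_k$ \emph{special} if it fixes $y$ and fixes pointwise one of the two half-trees of $T_k$ determined by some edge of $Y_k$.

\smallskip\noindent
\emph{We claim that the stabiliser of $y$ in $K_k$ is generated by special elements.}

\smallskip
By~(T4), this stabiliser is also that of the vertex $y_0\in Y_k$ nearest to $y$. Suppose first that $f\in K_k$ fixes an edge $e$ of $Y_k$ at $y_0$. Then $f=f_1f_2$, where $f_1$ agrees with $f$ on one side of $e$ and with the identity on the other, and conversely for $f_2$. Both satisfy $p_kf_j=p_k$ and are special. If instead $f$ fixes $y_0$ and moves an edge $e$ at $y_0$, then $e$ and $fe$ have level $k$ by~(T2). Since $q\geq 3$, Lemma~\ref{lem:lift} gives $f_0\in K_k$ sending $e$ to $fe$ and fixing a third edge of level $k$ at $y_0$. The previous case applies to $f_0$ and to $f_0\inv f$, which proves the claim.

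\smallskip
We may thus assume that $f$ is special. Let $Z\se T_k$ be its fixed subtree and $H\se Z$ a half-tree as in the definition. By~(D2), there is $n\in N$ acting hyperbolically on $T_k$ with attracting end in $H$. The distance from $n^jy$ to the complement of $H$ tends to infinity. Since $\pi_k$ is equivariant and does not increase distances, there are radii $r_j\to\infty$ with
$$B(n^jx,r_j)\ \se\ \pi_k\inv(Z)$$
for all large $j$. As soon as $r_j\geq d(x,nx)$, consecutive balls meet. Hence all but finitely many of them lie in one connected component $B$ of $\pi_k\inv(Z)$. By path lifting, $\pi_k(B)=Z$; in particular $B$ contains a vertex $x'$ with $\pi_k(x')=y$.

Lemma~\ref{lem:extend} provides $u\in M$ which induces $f$ and fixes $B$ pointwise. We have $u\in N_{k-1}$ because $f\in K_k$, and therefore
$$u\inv\cdot n^{-j}un^j\ =\ (u\inv n^{-j}u)\,n^j\ \in\ N.$$
For large $j$ the element $n^{-j}un^j$ fixes $B(x,r_j)$ pointwise, so it tends to the identity. Since $N$ is closed, it follows that $u\in N$. Finally, choose $\gamma\in N_k$ with $\gamma x'=x$. Then $\gamma u\gamma\inv$ lies in $N$, fixes $x$ and induces $f$.
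\end{proof}

\begin{prop}\label{prop:normal}
Let $L$ be either $M$ or one of the $N_i$. Then every non-trivial closed normal subgroup $N\lhd L$ is equal to $M$ or to some $N_j$.
\end{prop}

\begin{proof}
By~\eqref{eq:chain}, there are integers $m$ such that $N$ acts non-trivially on $T_m$. Fix one; then $N$ acts non-trivially on $T_k$ for all $k\geq m$. We shall prove that $N_{m-1}\se N$.

By Lemma~\ref{lem:generation}, it is enough to consider $g\in N_{m-1}$ fixing a vertex $x$. We construct elements $u_k\in N$ fixing $x$ with $u_k\inv g\in N_k$, starting from $u_{m-1}=1$. Given $u_{k-1}$, the element $u_{k-1}\inv g$ induces on $T_k$ an element of $K_k$ fixing $\pi_k(x)$. By Proposition~\ref{prop:elliptic}, the latter is induced by some $v\in N$ fixing $x$, and we set $u_k=u_{k-1}v$. By~(T3), the element $u_k\inv g$ fixes pointwise the ball of radius $k-h(x)$ around $x$ for large $k$. Hence $u_k\to g$ and $g\in N$, as required.

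If there is a smallest integer $m$ as above, then $N$ acts trivially on $T_{m-1}$ and thus $N=N_{m-1}$. Otherwise $N$ contains every $N_j$, and $N=M$ by Lemma~\ref{lem:generation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:socle}]
We know from Section~\ref{sec:tower} that $(G,T)$ is an indiscrete \cat group containing a lattice as stated. Point~(ii) follows from Proposition~\ref{prop:normal} by induction on the length of a subnormal chain, together with~\eqref{eq:chain}, \eqref{eq:local} and Lemma~\ref{lem:generation}.

Let $d\geq 1$ and let $N$ be a non-trivial closed normal subgroup of $\chi\inv(d\ZZ)$. Then $N\cap M$ contains $[N,M]$, which is non-trivial by~(D3). Since $\chi\inv(d\ZZ)$ normalises none of the $N_j$, Proposition~\ref{prop:normal} gives $N\cap M=M$. Thus $N=\chi\inv(d'\ZZ)$ for some $d'\geq 0$. This proves~(iii) by induction. It shows also that $M$ is the socle of $G$, and indeed of every open subgroup of finite index in $G$.

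A compactly generated group acting minimally on a locally finite tree is cocompact. Since $M$ acts minimally on $T$ and preserves the unbounded function $h$, it is not compactly generated. This completes the proof of~(i). Finally, every non-trivial group in our list has a proper non-trivial closed normal subgroup.
\end{proof}

\begin{remark}\label{rem:full}
The parts of Question~(a) that do not concern simplicity fail even for full isometry groups. Consider the tree with vertex types $a\in\ZZ/3$ in which a vertex of type $a$ has $m_a$ neighbours of each of the two other types, where $(m_0,m_1,m_2)=(3,4,5)$. Its isometry group preserves types and is transitive on each of them, and the pointwise stabiliser of a ball fixes no end. The type lifts to a $\ZZ$-valued function differing by $\pm1$ on neighbours, which isometries preserve up to an additive constant. Thus the isometry group maps onto $\ZZ$. By~(D3) the socle lies in the kernel; being geometrically dense, it is neither cocompact nor compactly generated.
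\end{remark}

\section{Boundaries of a right-angled building}\label{sec:building}

\subsection{The group and its spaces}
We refer to~\cite{Davis} for Coxeter groups and buildings. Let $(W,S)$ be the right-angled Coxeter system with twelve generators $s_a,s_a'$, where $a\in\ZZ/6$, in which two distinct generators commute exactly when their indices differ by $\pm1$. This system is irreducible and non-spherical. Each generator commutes with four others, and no three distinct generators commute pairwise.

Choose pairwise distinct integers $q_s\geq 5$ for $s\in S$. Let $\Delta$ be the building of type $(W,S)$ whose $s$-panels have $q_s$ chambers, and let $G$ now denote its group of type-preserving automorphisms. The graph product of the groups $\ZZ/q_s$ acts simply transitively on the chambers and is a uniform lattice in $G$. We quote the following from~\cite[Theorem~1.1 and Proposition~4.2]{Caprace}.

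\begin{thm}[Caprace]\label{thm:caprace}
The group $G$ is abstractly simple and acts strongly transitively on $\Delta$. Any permutation of the chambers of a panel $\sigma$ extends to an element of $G$ fixing every chamber whose projection to $\sigma$ is fixed by the permutation.\qed
\end{thm}

The Davis realisation of $\Delta$ is a square complex whose vertices are the chambers, the panels and the spherical residues of rank two. Given $\lambda>0$, set $\ell_s=\lambda$ for $s\in\{s_2,s_2'\}$ and $\ell_s=1$ otherwise. Let $X_\lambda$ be this complex, metrised by Euclidean rectangles so that an edge joining residues whose types differ by $s$ has length $\ell_s/2$. The links do not depend on $\lambda$, so that $X_\lambda$ is a proper \cat space~\cite[Chapter~18]{Davis}, on which $G$ acts properly and cocompactly. Each apartment is a convex subspace. Up to subdivision, it is the square complex whose $1$-skeleton is the Cayley graph of $W$, with $s$-edges of length $\ell_s$.

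\begin{proof}[Proof of Theorem~\ref{thm:boundary}(i)]
An edge joining a chamber to a panel lies in four rectangles, whilst an edge joining an $s$-panel to a residue of rank two lies in $q_s$ rectangles. In particular there are no free faces, and $X_\lambda$ is geodesically complete~\cite[II.5.10]{BH}. Moreover, the $1$-skeleton is the set of non-manifold points, so that every isometry is cellular. The above numbers allow us to recognise the chambers, the panels and the type of each panel. Hence $\Isom(X_\lambda)=G$.

Suppose that an open subgroup fixes $\xi\in\bd X_\lambda$, and let $c$ be a chamber. A finite index subgroup $U$ of the compact group $G_c$ then fixes pointwise the ray from $c$ to $\xi$. Since the vertices of a cell have distinct types, $U$ stabilises spherical residues arbitrarily far from $c$, and hence fixes the projection of $c$ to each of them. We have found arbitrarily remote chambers whose $G_c$-orbits have at most $[G_c:U]$ elements. However, by strong transitivity, the $G_c$-orbit of a chamber at gallery distance $r$ from $c$ has at least $4^r$ elements. This is a contradiction.

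Finally, there is no Euclidean factor: the totally disconnected group $G$ would act with open kernel on its boundary sphere.
\end{proof}

\subsection{Convex sets as fixed sets}
Fix an apartment and identify its chambers with $W$. Let $\mathscr C\se W$ be a set of chambers containing $1$ which is convex with respect to minimal galleries. The subcomplex of the Cayley square complex spanned by $\mathscr C$ is connected and has full links. It is therefore a convex subset $C_\lambda\se X_\lambda$ for every $\lambda$.

\begin{lem}\label{lem:fixed}
Let $V<G$ be the compact group fixing every chamber of $\mathscr C$. Then the set of $V$-fixed points in $\bd X_\lambda$ is $\bd C_\lambda$.
\end{lem}

\begin{proof}
We first show that $V$ fixes no chamber outside $\mathscr C$. Otherwise it fixes a minimal gallery from $1$ to such a chamber, since a minimal gallery is determined by its type and its extremities. Thus $V$ fixes a chamber $c'\notin\mathscr C$ sharing a panel $\sigma$ with some $c\in\mathscr C$. The projection to $\sigma$ of any $d\in\mathscr C$ lies on a minimal gallery from $d$ to $c$, hence in $\mathscr C\cap\sigma$. The latter set has at most two elements, whereas $\sigma$ has at least five. Some permutation of $\sigma$ therefore fixes $\mathscr C\cap\sigma$ pointwise and moves $c'$. By Theorem~\ref{thm:caprace} it extends to an element of $V$, which is absurd.

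If $V$ fixes a point of $X_\lambda$, then it stabilises a spherical residue within bounded distance of that point. It fixes the projection of the chamber $1$ to this residue, and this projection belongs to $\mathscr C$ by the above. Thus the fixed set of $V$ lies in a bounded neighbourhood of $C_\lambda$; it clearly contains $C_\lambda$. A point at infinity is fixed by $V$ if and only if the ray joining the chamber $1$ to it is fixed pointwise, whence the lemma.
\end{proof}

\subsection{Corridors}
The convex sets that we need are close relatives of the self-similar templates of Croke--Kleiner~\cite{CK2}, and can be described explicitly in the plane. Let $0=x_0<x_1<\cdots$ and $0=y_0<y_1<\cdots$ be sequences tending to infinity. The associated \textbf{corridor} is the region
\begin{equation}\label{eq:corridor}
C\ =\ \bigcup_{k\geq 1}\ [x_{k-1},x_k]\times[y_{k-1},y_{k+1}]\ \se\ \RR^2
\end{equation}
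with its length metric. It is a chain of rectangles glued along the segments $\{x_k\}\times[y_k,y_{k+1}]$, and is thus a proper \cat space. Set
$$\alpha=\limsup_{k\to\infty}\frac{y_k}{x_k},\qquad \beta=\liminf_{k\to\infty}\frac{y_{k+1}}{x_k}.$$

\begin{lem}\label{lem:corridor}
If $\alpha<\beta$, then $\bd C$ is uncountable. If $\alpha>\beta$, then $\bd C$ is a single point.
\end{lem}

\begin{proof}
For $\alpha<c<\beta$ and large $k$, we have $y_{k-1}\leq cx_{k-1}$ and $cx_k\leq y_{k+1}$. Hence $C$ contains a sub-ray of the line $y=cx$. These are geodesic rays of $C$, and different slopes give different points at infinity.

Since $C$ is proper and unbounded, $\bd C$ is non-empty. Suppose that it has two points; we need to show $\alpha\leq\beta$. A geodesic ray from the origin crosses the rectangles in succession, each along a straight segment. It is therefore the graph of a function $\phi$ which is affine on each $[x_{k-1},x_k]$ and satisfies
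\begin{equation}\label{eq:gates}
y_k\ \leq\ \phi(x_k)\ \leq\ y_{k+1}.
\end{equation}
If $\phi(x_k)>y_k$, then the slope of $\phi$ does not decrease at $x_k$; otherwise the path could be shortened by slightly lowering $\phi(x_k)$. Two distinct rays from the origin never meet again after separating. The upper one thus satisfies $\phi(x_k)>y_k$ for all large $k$, so that $\phi$ is eventually convex. Consequently $\phi(x)/x$ has a limit $c\in[0,\infty]$, and~\eqref{eq:gates} gives $\alpha\leq c\leq\beta$.
\end{proof}

For each $n\geq 1$, let $B_n$ be a non-empty alternating word $s_ns_n's_n\cdots$, indices being taken modulo six. Let $w_n\in W$ be the element represented by $B_1\cdots B_n$, and let $\mathscr C$ be the set of all chambers lying on a minimal gallery from $1$ to some $w_n$. Write $|B_n|_\lambda$ for the sum of the lengths $\ell_s$ of the letters of $B_n$.

\begin{lem}\label{lem:embed}
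The set $\mathscr C$ is convex, and $C_\lambda$ is isometric to the corridor with
$$x_k=\sum_{j=1}^k|B_{2j}|_\lambda,\qquad y_k=\sum_{j=1}^k|B_{2j-1}|_\lambda.$$
\end{lem}

\begin{proof}
In a right-angled Coxeter group, a word is reduced if any two occurrences of the same letter are separated by a letter not commuting with it. Moreover, two reduced words for the same element differ by commutations~\cite[\S\,3.4]{Davis}. Since $s_n$ does not commute with $s_n'$ and no letter of $B_n$ commutes with a letter of $B_{n+2}$, the words $B_1\cdots B_n$ are reduced. The intervals $[1,w_n]$ therefore form an increasing sequence. Each is an intersection of roots, and hence $\mathscr C$ is convex.

Order the occurrences of letters in the infinite word $B_1B_2\cdots$ by the transitive closure of the relation ``precedes and does not commute with''. By the description of reduced words, the elements of $\mathscr C$ correspond bijectively to the finite lower sets of this order. An edge corresponds to adding one occurrence, and a square to adding two incomparable ones.

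Each block $B_n$ is totally ordered. It lies entirely below $B_{n+2}$ and $B_{n+3}$, hence below $B_m$ for every $m\geq n+2$. On the other hand, $B_n$ and $B_{n+1}$ are incomparable, since they are consecutive and commute. Thus the even blocks form a chain, and so do the odd blocks. A lower set is determined by the lengths $x$ and $y$ of its intersections with these two chains. The only constraint is that $B_m$ can be begun only when all $B_n$ with $n\leq m-2$ are complete. In other words, the $x$-coordinate can advance through $B_{2k}$ precisely when $B_{2k-3}$ is complete (a vacuous condition for $k=1$) and $B_{2k+3}$ has not been begun, that is, when $y_{k-1}\leq y\leq y_{k+1}$. This identifies $C_\lambda$ with the region~\eqref{eq:corridor}, subdivided into rectangles. Since $C_\lambda$ is convex, its induced metric is the length metric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}(ii)]
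Given $\lambda<\lambda'$, choose $\mu>0$ with
$$1\ \leq\ \lambda\mu\ <\ \tfrac92\ <\ \lambda'\mu .$$
Let $B_{2k-1}$ have $2^k$ letters. Let $B_{2k}$ have $\lceil\mu2^k\rceil$ letters if $k\equiv 1\pmod 3$, and $2^k$ letters otherwise. This defines $\mathscr C$ and $V$, which are the same for both metrics.

The blocks $B_{2k}$ with $k\equiv 1\pmod 3$ are exactly those written in $s_2,s_2'$. Let $t$ denote $\lambda\mu$ or $\lambda'\mu$ according to the metric considered, and let $r\in\{0,1,2\}$ be the residue of $k-1$ modulo three. Summing geometric series, we find
$$y_k=2^{k+1}-2,\qquad x_k=2^{k+1}+\tfrac87\,(t-1)\,2^{k-r}+O(k).$$
Along each residue class, $x_k/y_k$ thus converges to $\rho_r=1+\frac47(t-1)2^{-r}$. As $t\geq 1$, we have $\rho_0\geq\rho_1\geq\rho_2$, and therefore
$$\alpha=\frac1{\rho_2}=\frac{7}{t+6},\qquad \beta=\frac2{\rho_0}=\frac{14}{4t+3}.$$
It follows that $\alpha<\beta$ for $t<9/2$, and that $\alpha>\beta$ for $t>9/2$. By Lemmas~\ref{lem:corridor} and~\ref{lem:embed}, the set $\bd C_\lambda$ is uncountable whilst $\bd C_{\lambda'}$ is a single point. By Lemma~\ref{lem:fixed}, these are the fixed sets of $V$ in the two boundaries.
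\end{proof}

\section{Full limit set in infinite dimension}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
For each integer $n\geq 1$, attach the flat torus $\RR^n/\ZZ^n$ by its origin to the point $n$ of the ray $[1,\infty)$. The resulting length space is complete, locally compact and locally \cat, and its local geodesics can be extended. Its universal cover $X$ is therefore a proper geodesically complete \cat space. It consists of Euclidean spaces joined by unit segments in a tree-like pattern. Since flats of every dimension occur, the Tits boundary is infinite-dimensional.

Let $\Gamma$ be the deck group and $o\in X$ a lift of the point $1$. Call a point of $X$ \emph{integral} if it lies above an integer of the ray. Any non-trivial geodesic segment from $o$ to an integral point $z$ extends to a geodesic segment ending in $\Gamma o$. Indeed, if it reaches $z$ through a flat, continue by descending along the lift of $[1,\infty)$ through $z$. If it reaches $z$ through a connecting segment, first move to another integral point of the flat containing $z$, and then descend.

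Now a ray from $o$ either contains infinitely many integral points or eventually stays in one flat, where the integral points form a lattice. In both cases its endpoint is a limit of integral points, and hence also a limit of points of $\Gamma o$.
\end{proof}

\section{Remaining questions}

The group of Theorem~\ref{thm:socle} is defined by conditions relating arbitrarily distant parts of the tree. On a tree this cannot be avoided, since conditions of bounded range lead to simple subgroups~\cite{BEW}. In higher dimension, local conditions can have long-range effects.

\begin{question}
Let $(G,X)$ be an indiscrete \cat group with $X$ irreducible and $G=\Isom(X)$. Is $\soc(G)$ topologically simple?
\end{question}

Our example contains lattices, but we do not know that it occurs as a factor for an irreducible lattice in a product.

\begin{question}
Let $\Gamma$ be an irreducible, residually finite group acting properly, cocompactly and minimally on a reducible proper \cat space. Are the characteristically simple factors of the socle of its hull, provided by~\cite[\S\,4.4]{CMd}, topologically simple?
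\end{question}

\end{document}
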